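\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\baselineskip 0.2in
\parskip 0.1in
\parindent 0.0in

\title{{\bf Uniform Leader Election in Spite of Fully Defective Links}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodes of an unknown 2-edge-connected network have to elect a leader and terminate, using a deterministic algorithm. Nodes have distinct labels. Links are {\em fully defective}: an adversary may delay any message for any finite time and destroy its content, so that nodes can only exchange empty pulses. The cost of an algorithm is the number of pulses sent. Election was known to be possible when a bound on the size of the network is given, or when the network is Eulerian. Whether it is possible without such an assumption was an open problem.

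We solve this problem by giving an algorithm that works in all 2-edge-connected networks and uses no knowledge of the network. Its cost is $O(mn^2\log^2 n\cdot|\ell|)$, where $n$ is the number of nodes, $m$ is the number of edges, and $|\ell|$ is the {\em length} of the smallest label. This also answers the question of whether cost logarithmic in the labels is achievable in such networks, which was open even for known size. Combined with a known simulation, our algorithm lets these networks run any asynchronous algorithm designed for reliable links, with neither a preselected leader nor a bound on the size. On the negative side, we show that election in unoriented rings of even size $n$, with labels up to $L\geq n^7$, requires cost $\Omega(n^2\log L/\log n)$. The best previous lower bound was $\Omega(n\log L)$.
\end{abstract}

\section{Introduction}

\subsection{The background}

Suppose that the links of an asynchronous network are so noisy that the content of a message can never be trusted. A node then learns only that something has arrived, and through which link. Censor-Hillel, Cohen, Gelles and Sela \cite{CCGS} proved that this is enough to simulate any algorithm designed for reliable links, under two conditions: the network is 2-edge-connected, and one node is designated in advance as the leader. They showed that the first condition cannot be dropped, and conjectured that the second cannot be dropped either.

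It has since been shown that the leader can be elected in rings \cite{FGGN1,CCCDZ1}, in Eulerian networks \cite{FGGN2}, and in 2-edge-connected networks for which a bound on the size is known \cite{CCCDZ1}. The problem of election in arbitrary 2-edge-connected networks was posed in \cite{FGGN1}. For nodes that know no such bound, it is stated as open in the recent paper \cite{FGGN2}. This is the problem that we solve.

\subsection{The model and the problem}

The network is a simple undirected graph with $n\geq 3$ nodes and $m$ edges. It is 2-edge-connected, i.e., it is connected and each of its edges lies on a cycle. A node of degree $d$ tells its edges apart by {\em ports} $0,\dots,d-1$, assigned arbitrarily. Nodes have distinct positive integer {\em labels}. We write $\ell$ for the smallest label, and $|\ell|=\lfloor\log \ell\rfloor+1$ for its length. Logarithms are to base 2.

Nodes communicate by {\em pulses}, which are messages without content. A node acts when it wakes up and when it receives a pulse. It sees the port of arrival, performs a finite local computation, and may send finitely many pulses through any of its ports. An adversary chooses when each node wakes up and when each pulse is delivered. Every node eventually wakes up, every pulse is eventually delivered, and the adversary creates no pulses. Nodes have no clocks. Since pulses are identical, we may assume that each link delivers them in the order of sending. Algorithms in this model are called {\em content-oblivious}.

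A deterministic algorithm solves {\em leader election} if, for every behavior of the adversary, every node terminates, exactly one as a leader and the others as non-leaders. Termination is {\em quiescent} if no pulse reaches a node after this node has terminated. The algorithm is {\em uniform} if a node initially knows only its own label and degree. The {\em cost} of an execution is the number of pulses sent in it. As usual in this model, local computation is not charged.

\subsection{Our results}

Our main result is a uniform leader election algorithm for all 2-edge-connected networks, with cost $O(mn^2\log^2 n\cdot|\ell|)$ (Theorem \ref{main}). Termination is quiescent and the leader terminates last. Hence the designated leader can be removed from the simulation of \cite{CCGS} without giving the nodes any information about the network (Corollary \ref{simulation}). The cost bound also answers a question from \cite{CCCDZ2}, which asks for a logarithmic dependence on the labels in general 2-edge-connected networks.

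We then prove that election in unoriented rings of even size $n$, with labels from $\{1,\dots,L\}$, where $L\geq n^7$, has cost $\Omega(n^2\log L/\log n)$, even if $n$ and $L$ are known (Theorem \ref{lower}). Thus the dependence of our algorithm on the labels is optimal, and a polynomial number of pulses per edge and per bit of the label cannot be avoided.

The design of the algorithm comes from the work of Chalopin, Dieudonn\'e, Labourel and Pelc \cite{CDLP} on rendezvous of mobile agents with delay faults. To cope with an unknown graph and an unknown bound on delays, they use {\em coding by silence}. An agent is active only in stages determined by its label, so that it eventually acts alone. In such a stage it tries to explore the graph using estimates of the unknown parameters. A failed attempt does no harm, and estimates are doubled from phase to phase. This method relies on synchronous rounds, whereas our nodes cannot tell silence from delay. Our main step is to build a substitute for rounds out of pulses, which keeps working when the estimate of the size is wrong and when many nodes are active together. The lower bound adapts another idea from \cite{CDLP}: an adversary that keeps several solo executions in step in a ring with symmetric ports.

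\subsection{Related work}

With reliable links, deterministic election is impossible in general if nodes are anonymous \cite{An}, and can be done with $O(m+n\log n)$ messages if they have distinct labels \cite{GHS}. Coding by silence goes back to the time-slice algorithm for synchronous rings, see \cite{Ly}.

The study of content-oblivious election was started by Frei, Gelles, Ghazy and Nolin \cite{FGGN1}. The table lists the known deterministic terminating algorithms for 2-edge-connected networks. Here $L$ is the largest label and $N\geq n$ is a bound given to the nodes.

\begin{center}
\begin{tabular}{llll}
\hline
Networks & Knowledge & Cost & Reference\\
\hline
oriented rings & none & $O(nL)$ & \cite{FGGN1}\\
oriented rings & $N$ & $O(nN|\ell|)$ & \cite{CCCDZ2}\\
rings & none & $O(nL)$ & \cite{CCCDZ1}\\
Eulerian & none & $O(mL)$ & \cite{FGGN2}\\
2-edge-connected & $N$ & $O(mN\ell)$ & \cite{CCCDZ1}\\
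2-edge-connected & none & $O(mn^2\log^2 n\cdot|\ell|)$ & this paper\\
\hline
\end{tabular}
\end{center}

Where they apply, the earlier algorithms can be cheaper than ours, in particular for small labels. For labels from $\{1,\dots,L\}$, the known lower bounds are $\Omega(n\log (L/n))$ for rings \cite{FGGN1,CCCDZ2} and $\Omega(m\log L)$ for uniform algorithms \cite{FGGN2}. The authors of \cite{FGGN2} ask about the gap between $\Omega(m\log L)$ and $O(mL)$. Our results show that neither bound is tight in general. Election in networks with bridges and known topology was studied in \cite{CCZ}, and efficient simulation in rings in \cite{CCDZ}.

The closest work to ours is that of Chalopin, Chang, Chen, Di Luna and Zhou \cite{CCCDZ1}. In their algorithm, nodes count together using the $\alpha$-synchronizer of Awerbuch \cite{Aw1}. The node with the smallest label eventually stops counting and notifies the others in depth-first order, by sending more pulses than counting could explain. The bound $N$ guarantees both that only one node starts this process and that its pulses are noticed. We borrow this way of signaling, and Lemmas \ref{plain} and \ref{relay} are versions of their ``chain-and-anchor'' argument. What is new in Section \ref{windows} is that signaling is confined to a fixed number of pulses, after which counting resumes. We prove that, with no assumption on the size or on the number of senders, it neither blocks the network nor produces a false signal.

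Separating consecutive procedures by a fixed number of pulses per port is studied in general in \cite{FGGN2}. Our verification stage uses the idea from \cite{Aw2} of speeding up depth-first search by announcing each visit to all neighbors. Executions of an isolated node were used for the lower bound of \cite{FGGN1}, under the name of solitude patterns.

\section{Preliminaries}

We identify a port of a node with the corresponding edge when no confusion can arise. Let $U_b=\{1,\dots,2^b-1\}$. Elements of $U_b$ are written with exactly $b$ bits.

Reserving a separate stage for each label, as in \cite{CDLP}, would give cost linear in $\ell$. We use {\em selectors} instead \cite{CGR,DGV}. The following lemma is standard, and we prove it in the form that we need.

\begin{lemma}\label{selector}
For all integers $k\geq 2$ and $b\geq 1$, there is a sequence $\cF(k,b)$ of $8k(b+1)$ subsets of $U_b$ with the following property. If $Y\subseteq X\subseteq U_b$, $|X|\leq k$ and $|Y|>k/2$, then $F\cap X=\{y\}$ for some set $F$ of the sequence and some $y\in Y$.
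\end{lemma}

\begin{proof}
Put each element in each set independently with probability $1/(2k)$. A given set works for a given pair $(X,Y)$ with probability at least
$\frac{k}{2}\cdot\frac{1}{2k}\left(1-\frac{1}{2k}\right)^{k-1}\geq\frac18$.
All sets fail for this pair with probability at most $(7/8)^{8k(b+1)}<2^{-k(b+1)}$, and there are at most $2^{bk}\cdot 2^k$ pairs.
\end{proof}

All nodes use the lexicographically first such sequence, which they can find by exhaustive search.

We also need the orientation associated with a depth-first search (cf. \cite{Ro,CCCDZ1}). Consider the search from a node $z$ in which every node examines its edges in increasing order of ports, skipping those already examined from the other end. Orient each edge away from the node that examines it, and call the resulting digraph $D(z)$. Tree edges point to children and all other edges point to ancestors. Since no tree edge is a bridge, every node other than $z$ has a directed path to one of its proper ancestors. Hence, in $D(z)$, every node has a directed path to $z$ of length at most $n-1$.

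\section{Rounds made of pulses}\label{windows}

In this section we construct our substitute for a round, called a {\em window}. In a window of length $K$, exactly $K$ pulses cross each edge in each direction. A node may try to signal to a neighbor, which we term a {\em call}, and the neighbor may or may not {\em hear} it.

The idea is as follows. A node with nothing to say sends its pulses one by one, never getting more than one pulse ahead of any neighbor. A calling node sends all its pulses on one edge at once and withholds them on its other edges. If the edge lies on a short cycle, the neighbor gets stuck and notices that the caller is too far ahead. It then answers by sending all its own pulses on this edge. Otherwise the neighbor may notice nothing, but in this case it returns the pulses one by one. The caller makes no attempt to distinguish the two cases: either way it gets its pulses and goes on. Hence a window that is too short may lose calls, but it still ends properly.

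\subsection{The procedure}

All nodes execute a window with the same length $K\geq 2$ and the same type, which is either {\em plain} or {\em relay}. Each node enters it with a {\em list} of distinct ports. Nodes that enter with a nonempty list are {\em initiators}. A node is {\em busy} as long as its list is nonempty.

For each port $p$, a node counts the pulses of the current window that it has sent and received through $p$, in variables $s[p]$ and $r[p]$. It also has a counter $t$ of {\em ticks}, initially 0. To {\em fill} port $p$ means to mark it as filled and to send $K-s[p]$ pulses through it. Initially no port is filled. The node repeatedly applies the first applicable rule below, and waits for a pulse when there is none.

{\bf Procedure} {\tt Window}

Rule 1. If $r[p]\geq s[p]+2$ for a port $p$ on which the node has not yet heard, then the node {\em hears} on the smallest such port $p$. If the window is a relay window, the node is not an initiator, and it hears for the first time in this window, then $p$ becomes its {\em parent port}, and its list becomes the list of all its other ports in increasing order. In all other cases the node fills $p$.

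Rule 2. If the node is busy and the first port $p$ of its list is not filled, then it fills $p$. We say that it {\em calls} on $p$.

Rule 3. If the node is busy, the first port $p$ of its list is filled, and $r[p]\geq K-1$, then it removes $p$ from the list. If this empties the list and the node has a parent port, then it fills the parent port.

Rule 4. If the node is not busy, $t<K$, and $r[p]\geq t$ for all ports $p$, then it {\em ticks}: it sends one pulse through every port that is not filled, and increases $t$ by 1.

Rule 5. If $t=K$ and $r[p]=K$ for all ports $p$, then the node leaves the window.
\hfill $\diamond$

Filling a port by Rule 1 or Rule 3 is called an {\em answer}. A node answers only on a port on which it has heard. It becomes busy at most once in a window. At all times, for every port $p$,
\begin{equation}\label{inv}
s[p]=K \mbox{ if $p$ is filled},\qquad s[p]=t \mbox{ otherwise},\qquad\mbox{and}\qquad t\leq r[p]+1 .
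\end{equation}
In particular, a node that leaves the window has sent exactly $K$ pulses through each port.

Windows are executed one after another. If the preceding windows have total length $T$, then the pulses of the current window at a port are those of ranks $T+1,\dots,T+K$. A pulse of higher rank is stored and has no effect until the node enters the window to which it belongs. Thus $r[p]\leq K$. As long as all nodes execute the same sequence of windows, the sender and the receiver of a pulse attribute it to the same window. We may therefore analyze each window on its own, with nodes entering it at arbitrary times.

\subsection{Correctness and analysis}

We indicate by a subscript the node to which a variable belongs. A node that has not entered the window has $t=0$ and has sent nothing. A node that has left it keeps its final values. The first two lemmas hold for every length $K$ and every set of initiators.

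\begin{lemma}\label{sound}
If a node $v$ hears on an edge $e=\{u,v\}$, then at this moment $e$ is not filled at $v$, and $u$ has called on $e$ in the same window. In particular, no node hears in a window without initiators.
\end{lemma}

\begin{proof}
When $v$ hears, we have $s_v[e]\leq r_v[e]-2<K$, so $e$ is not filled at $v$. If $e$ were not filled at $u$, then (\ref{inv}) would give
$$r_v[e]\leq s_u[e]=t_u\leq r_u[e]+1\leq s_v[e]+1,$$
contrary to the condition of Rule 1. Hence, whenever a node hears on an edge, this edge is filled at the other end only.

If $u$ had filled $e$ by an answer, then $u$ would have heard on $e$ earlier. By what we have just proved, $e$ would already be filled at $v$, a contradiction. So $u$ has called on $e$.

A node that is not an initiator calls only after hearing. Therefore the first call of a window is made by an initiator, which proves the last assertion.
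\end{proof}

\begin{lemma}\label{live}
If all nodes enter a window, then all nodes leave it.
\end{lemma}

\begin{proof}
Rules can be applied only finitely many times. Consider a moment when all nodes have entered the window, all pulses sent in it have been delivered, and no rule is applicable at any node that has not left.

Suppose that some node is busy, and let $v$ be the busy node that became busy last. A node with $t=K$ was not busy at its last tick and cannot hear afterwards, so $v$ has not left. Let $e=\{v,u\}$ be the first edge of its list. As Rules 2 and 3 do not apply, $e$ is filled at $v$ and $r_v[e]\leq K-2$. Hence $r_u[e]=K$ and $s_u[e]\leq K-2$. So $u$ has not left, and since Rule 1 does not apply, $u$ has heard on $e$. As $u$ has not filled $e$, this is its parent port and $u$ is still busy. But $u$ became busy when it heard on $e$, which by Lemma \ref{sound} was after $v$ called on $e$. This contradicts the choice of $v$.

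Thus no node is busy. Let $v$ be a node with the smallest value of $t$. By (\ref{inv}), each neighbor has sent it at least $t_v$ pulses, so Rule 4 would apply if $t_v<K$. Hence $t=K$ at all nodes. Every node has then received $K$ pulses through each port, and has left by Rule 5.
\end{proof}

The next two lemmas concern long windows with a single initiator.

\begin{lemma}\label{plain}
Consider plain windows of length $K\geq n+1$ in which $v$ is the only initiator.
\begin{enumerate}
\item If the list of $v$ consists of one edge, then the other endpoint hears on this edge.
\item If $v$ lists all its ports in increasing order in one window and in decreasing order in another, then every neighbor $u$ hears on $\{u,v\}$ in at least one of the two.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=\{v,u\}$ be on the list, and take a cycle $v,u_1,\dots,u_k,v$ with $u_k=u$ and $2\leq k\leq n-1$. Both statements follow if we show that $u$ hears on $e$ whenever the edge $\{v,u_1\}$ is absent from the list or comes after $e$.

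Only $v$ makes calls. By Lemma \ref{sound}, $v$ never hears, and edges not incident to $v$ are never filled. Consider the moment when $v$ removes $e$ from its list, which exists by Lemma \ref{live}. Until then $v$ has been busy and has sent nothing to $u_1$. By (\ref{inv}), we have $t_{u_1}\leq 1$ and $t_{u_{i+1}}\leq t_{u_i}+1$ for $1\leq i<k$. Hence $t_u\leq n-1\leq K-2$. Since $v$ has received at least $K-1$ pulses from $u$, node $u$ has filled $e$. So it has heard on $e$.
\end{proof}

\begin{lemma}\label{relay}
Consider a relay window of length $K\geq n+1$ with a single initiator $z$, whose list consists of all its ports in increasing order. Then every other node hears in this window.
\end{lemma}

\begin{proof}
Say that a node is {\em reached} if it is $z$ or has heard. Let $c(v)$ be the number of ticks made so far by $v$ while it was not reached. Thus $c(z)=0$. A reached node is busy until all its ports are filled. Hence a node $v$ has sent exactly $c(v)$ pulses through each of its ports that is not filled.

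{\bf Claim.} As long as $c(v)\leq K-2$ for all $v$, a node $x$ calls on an edge $\{x,y\}$ only if this edge is oriented from $x$ to $y$ in $D(z)$.

During this period, Rule 3 can remove an edge from a list only if the edge is filled at both ends. We show by induction on the execution that calls follow the depth-first search from $z$, and that the following holds while $z$ is busy.
\begin{itemize}
\item The busy nodes form a path $z=v_0,\dots,v_k$. For $i<k$, the edge $\{v_i,v_{i+1}\}$ is first on the list of $v_i$, is the parent port of $v_{i+1}$, and is filled only at $v_i$.
\item Every other edge is filled at both ends or at neither, except that the first edge of the list of $v_k$ may be filled only at $v_k$.
\end{itemize}
This is true when $z$ enters the window. In such a configuration, none of $v_0,\dots,v_{k-1}$ can apply Rule 2 or Rule 3. Node $v_k$ goes through its list and makes no call on edges that are already filled. These are the edges on which a call was made from the other end. When $v_k$ calls on an edge $\{v_k,u\}$, Lemma \ref{sound} shows that no node can hear, and no port can be filled, until $u$ hears this call. If $u$ was not reached, it becomes $v_{k+1}$. Otherwise it answers at once. When the list of $v_k$ is exhausted, this node leaves the path, answering $v_{k-1}$ if $k>0$. These steps preserve both properties, and they are exactly the steps of the search. Once $z$ has left the path, no node is busy and no edge is filled at only one end, so no more calls occur. This proves the claim.

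Suppose that some tick raises a value $c(v)$ to $K-1$, and consider the execution up to and including the first such tick. Let $(x,y)$ be an arc of $D(z)$. By the claim, $y$ has not called on this edge. While $x$ is not reached, $x$ has not called on it, and so $y$ has not answered on it. Hence, at each tick counted in $c(x)$, node $x$ has received at most $c(y)$ pulses from $y$. This gives $c(x)\leq c(y)+1$. Following a directed path from $v$ to $z$, we get $c(v)\leq n-1\leq K-2$, a contradiction.

Thus $c(v)\leq K-2$ for all $v$ throughout the window. By Lemma \ref{live}, every node ticks $K$ times, so every node is reached.
\end{proof}

\section{Uniform leader election}

Windows behave like synchronous rounds in which signals can be lost but not forged. A node can therefore send a bit by choosing the window in which it calls. The algorithm makes a series of attempts, each based on an estimate $N$ of the size and an estimate $b$ of the length of the smallest label. In an attempt, nodes with short labels first try to eliminate each other. Each survivor then tries to explore the network with a token. It wins only on the evidence of signals that were heard, so lost signals can make an attempt fail but cannot make it succeed wrongly.

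\subsection{The algorithm}

In the following procedure, $N\geq 4$ is a power of 2 and $b$ is a positive integer. All windows have length $K=N+1$. An initiator of a relay window always lists all its ports in increasing order. All variables are reset at the start of the procedure.

{\bf Procedure} {\tt Attempt}$(N,b)$

Stage 1 (elimination).\\
Every node with label in $U_b$ becomes a {\em candidate}. For $k=N,N/2,\dots,2$, and for each set $F$ of $\cF(k,b)$ in turn, nodes execute a relay window whose initiators are the current candidates with labels in $F$. A candidate that hears in a window of which it is not an initiator ceases to be a candidate.

Stage 2 (verification).\\
Every remaining candidate takes its own label as its {\em color} and becomes a {\em token holder}. The other nodes have no color. Every node has a variable $seen[p]$ for each port $p$, initially undefined. The stage has $2N-1$ {\em steps}. A step takes $4b+2$ plain windows and consists of three parts.

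\begin{enumerate}
\item {\em Announcement.} Two windows are reserved for each pair $(i,\beta)$, where $1\leq i\leq b$ and $\beta\in\{0,1\}$. Their initiators are the token holders whose color has $i$th bit $\beta$. They list all their ports, in increasing order in the first window and in decreasing order in the second. If, for every $i$, a node has heard on port $p$ in a window of this step reserved for some pair $(i,\beta_i)$, then it sets $seen[p]:=\beta_1\dots\beta_b$.

\item {\em Decision.} Every token holder gives up its token and takes the first applicable option.
\begin{itemize}
\item[(a)] If $seen[p]$ is undefined or differs from its color for some port $p$, it decides to go {\em forward} by the smallest such port.
\item[(b)] If it is not a candidate, it decides to go {\em backward} by its entry port, defined below.
\item[(c)] It {\em wins}.
\end{itemize}

\item {\em Move.} Nodes execute a forward window and then a backward window. Their initiators are the nodes that decided in this step to go forward and backward, respectively. The list of such a node consists of the chosen port.

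Suppose that a node without color has heard in the forward window on a port $p$ for which $seen[p]$ is defined. Then it takes the smallest such $p$ as its {\em entry port}, takes $seen[p]$ as its color, and is a token holder in the next step. A node that has heard in the backward window is also a token holder in the next step.
\end{enumerate}

Stage 3 (notification).\\
Nodes execute one relay window whose initiators are the nodes that have won. A node returns {\tt true} if it has won or if it hears in this window. Otherwise it returns {\tt false}.
\hfill $\diamond$

Note that the number, the length and the types of the windows depend only on $N$ and $b$. The algorithm tries various estimates within a budget that doubles in each phase. It ends with the classical echo algorithm \cite{Ch}, whose only purpose is to make the leader terminate last.

{\bf Algorithm} {\tt Uniform-LE}

{\bf for} $i:=1,2,3,\dots$ {\bf do} \quad /* phase $i$ */\\
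\hspace*{1cm}{\bf for} each integer $j\geq 2$ such that $j^24^j\leq 2^i$, in increasing order, {\bf do}\\
\hspace*{2cm}{\bf if} {\tt Attempt}$\left(2^j,\lfloor 2^i/(j^24^j)\rfloor\right)$ {\bf then} execute {\tt Echo} and stop.
\hfill $\diamond$

{\bf Procedure} {\tt Echo}

Only pulses that follow those of the last window are considered. The node that has won sends one pulse through each port, waits for one pulse on each port, and terminates as the leader. Any other node waits until it has a pulse on some port, fixes one such port $p$, and sends one pulse through each of its other ports. When it has a pulse on every port, it sends one pulse through $p$ and terminates as a non-leader.
\hfill $\diamond$

\subsection{Correctness and analysis}

In the next four lemmas we consider an execution of {\tt Attempt}$(N,b)$ that is started by all nodes. By Lemma \ref{live}, all nodes complete it.

\begin{lemma}\label{elim}
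If $n\leq N$ and $|\ell|\leq b$, then exactly one candidate remains after Stage 1.
\end{lemma}

\begin{proof}
The node with label $\ell$ is initially a candidate. The set of candidates never becomes empty: initiators of a window survive it, and by Lemma \ref{sound} a window without initiators eliminates nobody.

We show that if there are at most $k$ candidates before the windows of $\cF(k,b)$, then there are at most $k/2$ after them. Let $X$ and $Y$ be the sets of labels of candidates before and after these windows, and suppose that $|Y|>k/2\geq 1$. By Lemma \ref{selector}, we have $F\cap X=\{y\}$ for some $F$ in $\cF(k,b)$ and some $y\in Y$. The node with label $y$ is still a candidate in the window of $F$, and is its only initiator. By Lemma \ref{relay}, no other candidate survives this window. Hence $|Y|=1$, a contradiction.

Since there are initially at most $N$ candidates, the lemma follows by taking $k=N,N/2,\dots,2$.
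\end{proof}

The following lemma makes no assumption on the estimates.

\begin{lemma}\label{safe}
If some node wins, then no other node wins, and $n\leq N$.
\end{lemma}

\begin{proof}
A node never changes its color. By Lemma \ref{sound}, every bit that is heard in an announcement is correct. Hence $seen[p]$, when defined, is the color of the neighbor behind port $p$. In particular, the entry port of a node leads to a node of the same color that was colored earlier. So the nodes of a given color form a tree, rooted at the candidate whose label is this color.

Let $z$ be a node that wins, say in step $g$. Let $x$ be its label, and let $T$ be the tree of color $x$ at this step. By Lemma \ref{sound}, a node is a token holder of color $x$ in a step other than the first only if a token holder of color $x$ called it in the Move part of the previous step. A token holder calls at most one node in this part. As labels are distinct, it follows by induction that each step has at most one token holder of color $x$, and that a step with none is followed only by steps with none.

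Thus the token holders of color $x$ in steps $1,\dots,g$ form a closed walk of length $g-1$ starting at $z$. Each move of this walk either goes forward to a new node of $T$, or goes backward from a node to its parent in $T$. Hence every node of $T$ other than $z$ is entered by exactly one forward move and, since the walk is closed, is left by exactly one backward move. This gives $2(|T|-1)=g-1\leq 2N-2$, so $|T|\leq N$.

It also shows that every node of $T$ has taken option (b) or (c). A node does so only if all its neighbors have its color. Since the network is connected, all nodes have color $x$. Therefore $n\leq N$, and $z$ is the only candidate in Stage 2.
\end{proof}

\begin{lemma}\label{win}
If $n\leq N$ and exactly one candidate remains after Stage 1, then this candidate wins.
\end{lemma}

\begin{proof}
Consider a step with a single token holder. By Lemma \ref{plain}, all its neighbors learn its color, and its call in the Move part is heard. A node announces its color right after getting it, before the next decision is taken. By induction on the steps, until the candidate wins, there is exactly one token holder, and at each decision $seen[p]$ is defined exactly for the ports that lead to colored nodes. Indeed, under these conditions a forward move leads to a node without color that has just heard the announcement, so the token is not lost.

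There can be at most $n-1$ forward moves and at most $n-1$ backward moves. Hence option (c) is taken by step $2n-1\leq 2N-1$.
\end{proof}

\begin{lemma}\label{attempt}
All nodes return the same value. If this value is {\tt true}, then exactly one node has won. The value is {\tt true} whenever $n\leq N$ and $|\ell|\leq b$. In all cases, at most $55N^2b$ pulses are sent through each port.
\end{lemma}

\begin{proof}
If no node wins, then all nodes return {\tt false} by Lemma \ref{sound}. If some node wins, then by Lemma \ref{safe} it is the only initiator in Stage 3, and $K\geq n+1$. By Lemma \ref{relay}, all nodes then return {\tt true}. The third assertion follows from Lemmas \ref{elim} and \ref{win}.

Stage 1 has fewer than $16N(b+1)\leq 32Nb$ windows. Stages 2 and 3 together have $(2N-1)(4b+2)+1\leq 12Nb$ windows. Each window has length $N+1\leq 5N/4$.
\end{proof}

We can now prove the main result.

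\begin{theorem}\label{main}
Algorithm {\tt Uniform-LE} is a uniform leader election algorithm for all 2-edge-connected networks. Termination is quiescent, the leader terminates last, and the cost is $O(mn^2\log^2 n\cdot|\ell|)$.
\end{theorem}

\begin{proof}
By Lemma \ref{attempt} and by induction, all nodes execute the same attempts, up to the first one that returns {\tt true}. Let $j=\lceil\log n\rceil\geq 2$, and let $I$ be the smallest integer such that $2^I\geq j^24^j|\ell|$. Phase $I$ contains an attempt with $N=2^j\geq n$ and $b\geq|\ell|$. Hence some attempt returns {\tt true} in phase $I$ or earlier. All nodes then execute {\tt Echo}, with exactly one node that has won.

In {\tt Echo}, every node other than the winner receives a pulse, by connectivity. The ports $p$ fixed by these nodes define a spanning tree rooted at the winner. Every node sends a pulse to all its neighbors other than its parent. By induction from the leaves, every node then receives a pulse on each port and terminates after all its children. So the leader terminates last. Exactly one pulse of {\tt Echo} is sent through each port, and a node receives all pulses sent to it before it terminates. Hence termination is quiescent.

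By Lemma \ref{attempt}, the number of pulses sent through a port in phase $i$ is at most $\sum_{k\geq 2}55\cdot 2^i/k^2<55\cdot 2^i$. Since $2^I<2j^24^j|\ell|<8n^2\lceil\log n\rceil^2|\ell|$, the whole execution sends at most
$$110\cdot 2^I+1\leq 880\,n^2\lceil\log n\rceil^2|\ell|$$
pulses through each of the $2m$ ports.
\end{proof}

The main theorem of \cite{CCGS} says that, in a 2-edge-connected network with a designated leader, every asynchronous algorithm for reliable links can be simulated by a content-oblivious algorithm started by the leader. When our leader terminates, all other nodes have terminated and no pulse is in transit. Hence every node can switch to this simulation upon termination, as observed in \cite{FGGN1}, and we obtain the following.

\begin{corollary}\label{simulation}
In 2-edge-connected networks with distinct labels, every asynchronous algorithm for reliable links can be simulated by a content-oblivious algorithm that needs no designated leader and no additional knowledge of the network.
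\end{corollary}

\section{A lower bound}

Our algorithm spends about $n$ pulses per edge on a single signal. In this section we show that an overhead of nearly this order is inherent.

Following \cite{CDLP}, call a ring {\em homogeneous} if every edge has the same port at both ends. Such a ring has even size, and its edges alternate between port 0 and port 1. We will assign labels and schedule pulses so that, for a long time, every node sees what it would see if its own pulses were reflected back to it. This would be easy if all nodes behaved identically, but the pigeonhole principle provides such labels only for about $\log L$ deliveries. We show that much less is needed. The ring is split into pairs of neighbors, and each pair has to agree only on an $O(1/n)$ fraction of its behavior, which is a different fraction for different pairs.

Fix an algorithm $\cA$, an even size $n=2h\geq 4$, and a positive integer $M$. The {\em solo execution} of a label $\lambda$ is the execution of $\cA$ by a single node of degree 2 with this label, in which every pulse sent through a port comes back through the same port. Pending pulses are delivered one at a time, with priority to port 0. We stop this execution as soon as one of the following holds, and the first applicable item defines its {\em outcome}:
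\begin{itemize}
\item $M$ pulses have been delivered (outcome {\em long});
\item the node has terminated (outcome {\em leader} or {\em non-leader});
\item no pulse is pending (outcome {\em stuck}).
\end{itemize}
The {\em word} of $\lambda$ is the binary sequence of ports of the deliveries. The {\em type} of $\lambda$ consists of the outcome, the number of zeros in the word, and the number of ones in the word. For $1\leq i\leq h$, two labels of the same type are {\em $i$-similar} if the $k$th zero has the same position in both words, for every $k\equiv\pm i \pmod h$ for which this zero exists.

\begin{lemma}\label{lockstep}
Consider the homogeneous ring $x_1,y_1,x_2,y_2,\dots,x_h,y_h$, in which the edges $\{x_i,y_i\}$ have port 1. Suppose that all labels have the same type, and that the labels of $x_i$ and $y_i$ are $i$-similar, for every $i$. Then the adversary can reach a configuration in which the sequence of ports of the pulses received by each node is exactly the word of its label.
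\end{lemma}

\begin{proof}
The adversary wakes up all nodes, and ensures that the sequence received by each node is always a prefix of its word. The {\em next letter} of a node is the letter that follows this prefix, if any. When both endpoints of an edge with port $c$ have next letter $c$, the adversary makes an {\em exchange} on this edge: it delivers one pulse in each direction. This is possible. Indeed, if $k-1$ exchanges were made on the edge before, then each endpoint is in the state in which its solo execution delivers the $k$th pulse on port $c$. So it has already sent at least $k$ pulses through this port.

The adversary makes exchanges as long as it can. Suppose that at the end some node $v$ has a next letter $c$, and let $u$ be its neighbor behind port $c$. The words of $u$ and $v$ contain equally many letters $c$, and both nodes have received equally many pulses on port $c$. Hence $u$ also has a next letter. As no exchange is possible, this letter is $1-c$. Repeating this argument around the ring, we see that all nodes have next letters and that these letters alternate.

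{\bf Claim.} Let $\{v,w\}=\{x_i,y_i\}$, where $v$ has next letter 1 and $w$ has next letter 0. If $v$ and $w$ have received $\alpha$ and $\beta$ pulses on port 0, respectively, then no integer $k\equiv\pm i\pmod h$ satisfies $\alpha<k\leq\beta+1$.

To prove the claim, note that $v$ and $w$ have received the same number $g$ of pulses on port 1. Let $\alpha<k\leq\beta+1$. The word of $w$ has a $k$th zero, which is preceded by at most $g$ ones. The word of $v$ also has a $k$th zero, as the types are equal, and it is preceded by at least $g+1$ ones. These two zeros have different positions, so the claim follows from $i$-similarity.

Let $z_i$ be the number of exchanges made on the edge with port 0 at $y_i$, and put $z_0=z_h$. On port 0, node $x_i$ has received $z_{i-1}$ pulses and node $y_i$ has received $z_i$ pulses. There are two cases.

Case 1. All nodes $x_i$ have next letter 1.

By the claim for $k\equiv -i$, no multiple of $h$ is larger than $z_{i-1}+i$ and at most $z_i+i+1$. Hence
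$$\left\lfloor\frac{z_i+i+1}{h}\right\rfloor\leq\left\lfloor\frac{z_{i-1}+i}{h}\right\rfloor\qquad\mbox{for } i=1,\dots,h.$$
Together these inequalities give $\lfloor(z_h+h+1)/h\rfloor\leq\lfloor(z_0+1)/h\rfloor$, which contradicts $z_h=z_0$.

Case 2. All nodes $y_i$ have next letter 1.

By the claim for $k\equiv i$, no multiple of $h$ is larger than $z_i-i$ and at most $z_{i-1}-(i-1)$. Hence
$$\left\lfloor\frac{z_{i-1}-(i-1)}{h}\right\rfloor\leq\left\lfloor\frac{z_i-i}{h}\right\rfloor\qquad\mbox{for } i=1,\dots,h.$$
Together these inequalities give $\lfloor z_0/h\rfloor\leq\lfloor(z_h-h)/h\rfloor$, again a contradiction.

Thus no node has a next letter, which proves the lemma.
\end{proof}

\begin{theorem}\label{lower}
Let $n\geq 4$ be even and let $L\geq n^7$. Let $\cA$ solve leader election in the homogeneous ring of size $n$, for all assignments of distinct labels from $\{1,\dots,L\}$. Then some execution of $\cA$ in this ring has cost at least
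$$\frac{n^2}{2}\left\lfloor\frac{\log L}{7\log n}\right\rfloor .$$
This holds even if nodes know $n$ and $L$, and even if termination need not be quiescent.
\end{theorem}

\begin{proof}
Let $h=n/2$, $q=\lfloor\log L/(7\log n)\rfloor\geq 1$ and $M=qh$. Since $M+1\leq(h+1)^q\leq n^q$, there are at most $4n^{2q}$ types. As $L\geq n^{7q}\geq 16n^{5q}$, some type is shared by at least $4n^{3q}\geq n^{3q}+n$ labels. We only use labels of this type.

Fix $i$. In a word of length at most $M$, at most $q$ zeros have a given rank modulo $h$. Hence the class of a label under $i$-similarity is determined by two subsets of $\{1,\dots,M\}$, each of size at most $q$. The number of such subsets is at most $(3M/q)^q=(3h)^q$, so there are at most $(3h)^{2q}\leq n^{3q}$ classes. We can therefore choose, for $i=1,\dots,h$ in turn, two $i$-similar labels that were not chosen before. Assign them to $x_i$ and $y_i$, and consider the configuration given by Lemma \ref{lockstep}. In it, every node is in the final state of its solo execution.

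If the common outcome is {\em leader} or {\em non-leader}, then all nodes have terminated with the same decision. If it is {\em stuck}, then every node has sent through each port exactly as many pulses as it has received there. Since pulses were delivered only by exchanges, none is in transit, and no node will ever terminate. Each of these cases contradicts the correctness of $\cA$. Hence the outcome is {\em long}, and $nM=n^2q/2$ pulses have been delivered.
\end{proof}

\section{Conclusion}

We showed that distinct labels suffice to elect a leader, and hence to carry out any computation, in every 2-edge-connected network with fully defective links. Neither a bound on the size nor a cost linear in the labels is needed. The main tool is a substitute for synchronous rounds in which a wrong estimate of the size, or a collision of senders, can only cause signals to be lost.

The dependence of the cost on the labels is settled, but the exact dependence on the size is not. For unoriented rings of even size $n$, with labels up to $L\geq n^7$, Theorems \ref{main} and \ref{lower} place the optimal cost between $\Omega(n^2\log L/\log n)$ and $O(n^3\log^2 n\log L)$. Up to logarithmic factors, the gap comes from using $\Theta(Nb)$ windows in an attempt, rather than $\Theta(b)$. This leads to the following problem.

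\begin{quotation}
Is there a uniform content-oblivious leader election algorithm for 2-edge-connected networks whose cost is $O(mn|\ell|)$, up to factors polylogarithmic in $n$?
\end{quotation}

\end{document}
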